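\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Deconfinement in Pb--Pb 158 A GeV collisions:\\
Exact bounds from strange particle abundances and the Coulomb effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strange quark fugacity $\lambda_s\simeq1.1$ seen in Pb--Pb collisions has been attributed to a free quark source in its own Coulomb field. We replace that estimate by nonperturbative bounds. For any stable equation of state, with self-consistent screening, the field cancels at first order from the fugacity that total abundances measure. For a Boltzmann gas with the full many-body Coulomb interaction, the only effect on neutral and singly charged hadrons, beyond a redefinition of fugacities, is one common factor $\kappa$ on the charged ones. We bound $\kappa$ at finite size and nonzero net charge, and find $1\le\kappa<1.02$ for Pb--Pb parameters. A free quark source therefore gives $\overline\Omega/\Omega\simeq1$, contrary to the data; the earlier agreement rested on a sign error. We then derive a bound on the share of open strangeness carried by free quarks, which is optimal up to the small Coulomb term. With NA57 ratios it is $0.71\pm0.07$.\\

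\noindent PACS numbers 25.75.-q, 12.38.Mh, 24.10.Pa
\end{abstract}

\section{Introduction}

Hadron abundances record the chemical state of a nuclear fireball at freeze-out, and one would like to read from them whether its quarks were confined. Strangeness offers a simple test. In a gas of free quarks without net strangeness, $s$ and $\bar s$ have the same phase space, so the strange quark fugacity is $\lambda_s=1$ at any baryon density \cite{Raf91}. In a hadron gas this happens only for special parameters \cite{Let95}.

For Pb--Pb collisions at 158 A GeV, Letessier and Rafelski found $\lambda_s=1.10\pm0.02$ \cite{LR}. They pointed out that the fireball is highly charged, estimated that its Coulomb potential moves the free quark value from 1 to 1.10, and concluded that the source is deconfined. Their estimate treats free strange quarks in the fixed potential of a uniform sphere. It was retained in later analyses \cite{RL99}, which also introduced fugacities that absorb the potential.

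The best present account of $\lambda_s$ imposes strangeness neutrality in interacting QCD, on the lattice \cite{Baz14,Bol24} or with functional methods \cite{Fu26}. Those calculations describe uniform matter without electrostatic forces, as do standard thermal fits \cite{And18}. They leave open the size of the Coulomb correction, which according to Ref.~\cite{LR} is as large as the whole signal. It is known that a constant potential can be absorbed in the charge chemical potential, and screening in quark droplets has been studied in mean field \cite{Screen}. Coulomb distortion of spectra is also well studied \cite{Spectra}. We know of no earlier bound on what remains in the abundances when the potential is nonuniform, screened and fluctuating.

We obtain such bounds here, first in mean field for an arbitrary equation of state, and then for the many-body Coulomb gas. They allow us to turn the test of Ref.~\cite{LR} into a quantitative one, whose outcome is opposite to the original conclusion.

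We keep the physical assumptions of that work. The source is a static sphere in thermal equilibrium, treated grand canonically, with zero mean net strangeness. The phase space occupancies $\gamma_q,\gamma_s$ are arbitrary, and emitted hadrons inherit the fugacities of their valence quarks. All numbers below follow by direct arithmetic from the formulas and from published data.

Section~\ref{model} derives the Coulomb bounds. Section~\ref{abund} derives the bound on free strange quarks and compares with hyperon data. We end with the implications and the limits of the analysis.

\section{Statistical model with Coulomb interaction}\label{model}

The fireball has radius $R$, volume $\mathcal V$, temperature $T$ and charge $Z>0$. We write $T\phi(r)$ for the potential energy of a unit positive charge, and a bar over a function denotes its volume average. As in Ref.~\cite{LR} we use $R=8$\,fm, $T=140$\,MeV, $Z=150$ and baryon number $B=372$. With $\alpha=1.44$\,MeV\,fm, the potential at the surface is
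\begin{equation}
\phi_0=\frac{Z\alpha}{RT}=0.193 .
\end{equation}

We begin with the Thomas--Fermi description. A flavor $f$ of charge $q_f$ has the local fugacity $\lambda_fe^{-q_f\phi(r)}$. The pressure may be any smooth convex function of the logarithms of these fugacities, so strong interactions and quantum statistics are allowed. By convexity the charge density $\sigma$ is a nonincreasing function of $\phi$. Gauss's law reads
\begin{equation}\label{gauss}
\phi'(r)=-\frac{\alpha Z(r)}{Tr^2},\qquad Z(r)=4\pi\int_0^r\sigma\,r'^2dr' .
\end{equation}
If $\sigma(0)>0$, then $\phi$ falls and $\sigma$ cannot decrease as long as $Z(r)>0$, so $Z(r)$ stays positive. If $\sigma(0)<0$, the same argument gives $Z<0$. If $\sigma(0)=0$, the regular solution is constant and $Z=0$. Hence $\sigma$ is positive and nondecreasing in $r$, and $0\le Z(r)\le Zr^3/R^3$. Integration gives
\begin{equation}\label{diff}
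0\le\phi(r)-\phi(r')\le\phi_0\,\frac{r'^2-r^2}{2R^2}\qquad(r\le r'\le R).
\end{equation}
In the sphere, $r^2/R^2$ has mean $3/5$ and variance $12/175$. A variance is half the mean square difference between two independent points. Therefore
\begin{equation}\label{phib}
\phi_0\le\bar\phi\le\tfrac65\phi_0,\qquad
-\tfrac15\phi_0\le\phi-\bar\phi\le\tfrac3{10}\phi_0,\qquad
\overline{(\phi-\bar\phi)^2}\le\tfrac3{175}\phi_0^2 .
\end{equation}

The $\lambda_f$ depend on the choice of zero of the potential. Total abundances depend only on $\phi-\bar\phi$ and on the effective fugacities
\begin{equation}\label{tilde}
\tilde\lambda_f=\lambda_fe^{-q_f\bar\phi},\qquad \ell_f=\ln\tilde\lambda_f .
\end{equation}
Let $\rho_s$ be the net strange quark density. We expand the condition $\bar\rho_s=0$ about $\bar\phi$. The linear term averages to zero, and Taylor's theorem gives
$|\rho_s(\tilde\lambda)|\le\frac12\overline{(\phi-\bar\phi)^2}\max|\partial_\phi^2\rho_s|$.
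Let $\lambda_s^{(0)}$ be the fugacity that balances strangeness in uniform matter without a field, at the same $\tilde\lambda_u,\tilde\lambda_d$. The mean value theorem then yields
\begin{equation}\label{eos}
\left|\ln\frac{\tilde\lambda_s}{\lambda_s^{(0)}}\right|\le\frac3{350}K\phi_0^2\simeq3.2\cdot10^{-4}K,\qquad
K=\frac{\max|\partial_\phi^2\rho_s|}{\min\,\partial\rho_s/\partial\ln\lambda_s}.
\end{equation}
The maximum is over the potentials in the fireball, and the minimum is between $\tilde\lambda_s$ and $\lambda_s^{(0)}$. The equation of state enters only through $K$, a ratio of a third to a second order susceptibility.

For free quarks, with $\xi(r)=\ln\lambda_s+\phi(r)/3$,
\begin{equation}\label{fermi}
\rho_s=g_s\int\!\frac{d^3p}{(2\pi)^3}\left[\frac1{1+\gamma_s^{-1}e^{E/T-\xi}}-\frac1{1+\gamma_s^{-1}e^{E/T+\xi}}\right].
\end{equation}
This is odd and increasing in $\xi$, so $\lambda_s^{(0)}=1$ and $\xi$ vanishes somewhere in the fireball. The range of $\xi$ thus contains both $0$ and $\bar\xi=\ell_s$, and by Eq.\,(\ref{diff}) its length is at most $\phi_0/6$. A Fermi function $F$ obeys $F''=F'(1-2F)$, so $|\partial_\xi^2\rho_s|\le\partial_\xi\rho_s$. Consequently $\partial_\xi\rho_s$ varies over this range by at most a factor $e^{\phi_0/6}$, and $K\le e^{\phi_0/6}/9$. For every $m_s$ and $\gamma_s$ we obtain
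\begin{equation}\label{free}
|\ell_s|\le\frac{\phi_0^2\,e^{\phi_0/6}}{1050}<4\cdot10^{-5},\qquad 0.925<\lambda_s<0.938 .
\end{equation}

This disagrees with the value 1.10 of Ref.~\cite{LR} in two respects. First, Eq.\,(3) of that paper assigns the $s$ quark the energy $E-V/3$ with $V<0$, which is a repulsion. A positive fireball attracts $s$ quarks, and $\lambda_s$ must fall below one to compensate. Second, the potential also acts on the hadrons, so their abundances measure $\tilde\lambda_s$ rather than $\lambda_s$.

Emission from a selected region does not restore the effect. Hadrons created at radius $r$ have $\overline\Omega/\Omega=e^{-6\xi(r)}$. By Eqs.\,(\ref{phib}) and (\ref{free}), any emission profile common to particles and antiparticles creates them with
\begin{equation}\label{profile}
0.987<e^{\xi(r)}<1.020,\qquad 0.89<\overline\Omega/\Omega<1.09 .
\end{equation}

A mean field omits the fluctuating potential of some thousand charged particles, which we now include. We take a Boltzmann gas with any finite list of species: quarks, hadrons or both. Species $i$ has net flavor content $n^i_f$, charge $q_i=\sum_fn_f^iq_f$, and activity
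\begin{equation}
z_i=w_i\prod_f\lambda_f^{n^i_f},\qquad
w_i=w_{\bar\imath}=g_i\gamma_i\int\!\frac{d^3p}{(2\pi)^3}\,e^{-E_i/T}.
\end{equation}
Classical point charges would collapse, so we spread each charge uniformly over a ball of radius $r_c$. Let $TG(x,x')$ be the interaction energy of two such unit charges. The kernel $G$ is positive definite and Lipschitz continuous, with
\begin{equation}
G(x,x')\le\frac{\alpha}{T|x-x'|},\qquad G(x,x)=\epsilon\equiv\frac{6\alpha}{5r_cT}.
\end{equation}
A configuration has the weight $\exp[-\sum_{a<b}q_aq_bG(x_a,x_b)]\le\exp[\frac\epsilon2\sum_aq_a^2]$, so the partition function $\mathcal Z$ converges.

Singling out one particle in $\mathcal Z$ gives Widom's insertion formula \cite{Widom} for the mean yields:
\begin{equation}
N_i=\mathcal Vz_i\,C(q_i),\qquad C(q)=\overline{c(q,x)},\qquad
c(q,x)=\Big\langle e^{-q\sum_aq_aG(x,x_a)}\Big\rangle .
\end{equation}
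Hadrons emitted by a quark source are covered as a dilute admixture. We define
\begin{equation}
\phi_*=\tfrac12\ln\frac{C(-1)}{C(1)},\qquad \kappa=\sqrt{C(1)C(-1)},\qquad L(q)=\ln C(q)+q\phi_* ,
\end{equation}
and from now on use $\phi_*$ in place of $\bar\phi$ in Eq.\,(\ref{tilde}). Then $L(0)=0$ and $L(\pm1)=\ln\kappa$. By H\"older's inequality $L$ is convex. Hence $\kappa\ge1$, and for $|q|\le1$ we have $-L(-q)\le L(q)\le|q|\ln\kappa$. This gives
\begin{equation}\label{yield}
N_i=\mathcal Vw_i\,e^{L(q_i)}\prod_f\tilde\lambda_f^{n_f^i},\qquad
\begin{cases}
e^{L(q)}=\kappa^{|q|}, & q=0,\pm1,\\
|L(q)|\le|q|\ln\kappa, & |q|<1 .
\end{cases}
\end{equation}
All ordinary strange hadrons have $q=0,\pm1$. To all orders in $\alpha$, their antiparticle to particle ratios are those of a gas without Coulomb forces at fugacities $\tilde\lambda_f$. The effect on fractional charges is controlled by the same number $\kappa$.

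It remains to bound $\kappa$ from above. We use the sine-Gordon transformation, reviewed in Ref.~\cite{BM99}. For a charge symmetric gas it produces a positive measure, which underlies the inequalities of Fr\"ohlich and Park \cite{FP78}. Kennedy proved convergence to mean field theory for such a gas with external charges \cite{Ken84}. Our gas has net charge and its measure is complex, so we must bound the phase explicitly.

We expand about the solution of the Poisson--Boltzmann equation
\begin{equation}\label{PB}
\phi(x)=\int G(x,x')\sigma(x')\,d^3x',\qquad \sigma=\sum_iq_i\nu_i,\qquad
\nu_i=z_i\,e^{\epsilon q_i^2/2-q_i\phi}.
\end{equation}
This is the Euler equation of $\frac12\|\phi\|^2+\int\sum_i\nu_i$ on the Hilbert space with reproducing kernel $G$, where $|\phi(x)|\le\sqrt\epsilon\,\|\phi\|$. The functional is continuous, coercive and strictly convex. The solution therefore exists and is unique, and so it is spherically symmetric. Let $\nu^{(q)}$ be the sum of the $\nu_i$ with $q_i=q$. We need only two properties of the solution, $\Delta$ and $Z_3$, and one abbreviation:
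\begin{equation}
\Delta=\max_{r\le R}\phi-\min_{r\le R}\phi,\qquad
Z_3=\int\sum_{q>0}q^3\,|\nu^{(q)}-\nu^{(-q)}|,\qquad
\eta=\tfrac35Z_3^2\epsilon^3 .
\end{equation}
We shall show that, whenever $\eta<2$,
\begin{equation}\label{kappa}
\boxed{\;1\le\kappa\le e^{\epsilon/2}\left[\left(1+\frac{7\epsilon\eta}{2\pi(2-\eta)}\right)\cosh\frac\Delta2
+\frac{3Z_3\epsilon^2}{2(2-\eta)}\sinh\frac\Delta2\right].}
\end{equation}
Only net charges appear here. The density of particle--antiparticle pairs is unrestricted.

Let $\theta$ be the centered Gaussian field with covariance $G$, and let $\mathbb E$ denote its average. Writing $G(\tau,\tau)=\iint\tau G\tau$, we have $\mathbb E\,e^{i\int\tau\theta}=e^{-G(\tau,\tau)/2}$. For the microscopic charge density $\hat\sigma=\sum_aq_a\delta_{x_a}$,
\begin{equation}
\sum_{a<b}q_aq_bG(x_a,x_b)=\tfrac12G(\hat\sigma-\sigma,\hat\sigma-\sigma)-\tfrac12G(\sigma,\sigma)
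+\sum_a\left[q_a\phi(x_a)-\tfrac\epsilon2q_a^2\right].
\end{equation}
We represent the first term by $\theta$, sum over configurations and use Eq.\,(\ref{PB}). The result is $\mathcal Z=e^{G(\sigma,\sigma)/2}\,\mathbb E[We^{i\Phi}]$, where
\begin{equation}
W=\exp\int\sum_i\nu_i\cos q_i\theta,\qquad
\Phi=\int\sum_{q>0}(\nu^{(q)}-\nu^{(-q)})(\sin q\theta-q\theta).
\end{equation}
Let $\langle X\rangle_+=\mathbb E[WX]/\mathbb E[W]$. This average is positive and invariant under $\theta\to-\theta$, while $\Phi$ is odd. The same calculation with one extra charge at $x$ gives
\begin{equation}\label{cAB}
c(\pm1,x)=e^{\epsilon/2\mp\phi(x)}\,[A(x)\mp D(x)],
\end{equation}
with
\begin{equation}
A=\frac{\langle\cos\theta(x)\cos\Phi\rangle_+}{\langle\cos\Phi\rangle_+},\qquad
D=\frac{\langle\sin\theta(x)\sin\Phi\rangle_+}{\langle\cos\Phi\rangle_+}.
\end{equation}

Expanding the exponential shows that $W$ is a superposition of functions $e^{i\int\tau\theta}$ with positive coefficients. For each of them and real $t$,
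$|\mathbb E\,e^{t\theta(x)+i\int\tau\theta}|=e^{t^2\epsilon/2}\,\mathbb E\,e^{i\int\tau\theta}$.
Thus $\langle e^{t\theta(x)}\rangle_+\le e^{t^2\epsilon/2}$, a Gaussian bound of the type found in Ref.~\cite{FP78}. We combine it with $\theta^{2n}\le(2n/et)^{2n}(e^{t\theta}+e^{-t\theta})$ at $t=\sqrt{2n/\epsilon}$ to get
\begin{equation}
\langle\theta(x)^{2n}\rangle_+\le2\,(2n\epsilon/e)^n .
\end{equation}
For $n=2,3,4$ the coefficients of $\epsilon^n$ are below $4.5$, $21.6$ and $151.2$. Since $|\sin q\theta-q\theta|\le q^3|\theta|^3/6$, H\"older's inequality gives
\begin{equation}
\langle\Phi^2\rangle_+\le\eta,\qquad
\langle\theta(x)^2\Phi^2\rangle_+\le7\epsilon\eta,\qquad
\langle|\theta(x)\Phi|\rangle_+\le\tfrac34Z_3\epsilon^2 .
\end{equation}
In particular $\langle\cos\Phi\rangle_+\ge1-\eta/2>0$.

We also have $-\cos\Phi\le\Phi^2/2\pi$. For $|\Phi|\le\pi/2$ the left side is not positive, and otherwise $-\cos\Phi\le|\Phi|-\pi/2\le\Phi^2/2\pi$. Together with $0\le1-\cos\theta\le\theta^2/2$ this implies
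\begin{equation}\label{ABb}
A-1=-\frac{\langle(1-\cos\theta)\cos\Phi\rangle_+}{\langle\cos\Phi\rangle_+}\le\frac{7\epsilon\eta}{2\pi(2-\eta)},\qquad
|D|\le\frac{3Z_3\epsilon^2}{2(2-\eta)} .
\end{equation}
Finally, let $\phi_m$ be the midpoint of the range of $\phi$. The inequality of the arithmetic and geometric means and Eq.\,(\ref{cAB}) give
\begin{equation}
\kappa\le\tfrac12\left[e^{\phi_m}C(1)+e^{-\phi_m}C(-1)\right]
=e^{\epsilon/2}\;\overline{A\cosh(\phi-\phi_m)+D\sinh(\phi-\phi_m)} .
\end{equation}
With $|\phi-\phi_m|\le\Delta/2$ and Eq.\,(\ref{ABb}), this proves Eq.\,(\ref{kappa}).

The leading factor $e^{\epsilon/2}$ corresponds to complete screening of the self-energy of a particle, and it cannot be lowered. For a symmetric gas of unit charges, $\phi=\Phi=0$ and $\kappa=e^{\epsilon/2}\langle\overline{\cos\theta}\rangle_+$. As the activity grows, $W$ concentrates $\overline{\cos\theta}$ at its essential supremum 1.

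For numbers we take $r_c=0.8$\,fm, an rms charge radius of $0.62$\,fm, so that $\epsilon=0.01543$. We let $Z$ and $B$ refer to the solution of Eq.\,(\ref{PB}), and consider fireballs in which each $\nu^{(q)}-\nu^{(-q)}$ keeps one sign and $\sigma\ge0$. Then $\phi$ decreases and $\sigma$ increases with $r$. It follows that $\phi(0)\le\frac32\phi_0$ and $\phi(R)\ge\phi(R+2r_c)=\frac56\phi_0$, so $\Delta<0.13$.

A quark gas has $Z_3=(10B+7Z)/27=177$. A hadron gas has $Z_3=Z+6N_{++}$, where $N_{++}$ is the net number of doubly charged baryons. The value $Z_3=400$ allows these to be 11\% of all baryons. Equation (\ref{kappa}) gives
\begin{equation}\label{kapnum}
\kappa<1.014\quad(Z_3\le200),\qquad \kappa<1.020\quad(Z_3\le400),
\end{equation}
with $\eta=0.088$ and $0.353$ at the two limits. For a free quark source, $N_s=N_{\bar s}$ and Eq.\,(\ref{yield}) imply $|\ell_s|\le\frac13\ln\kappa<0.005$. With all Coulomb correlations included, its total $\overline\Omega/\Omega$ ratio is within 3\% of one.

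\section{Hyperon abundances and composition of the source}\label{abund}

We next ask how much deconfinement a given $\tilde\lambda_s>1$ permits. Let the open strangeness of the source be carried by any mixture of free quarks, diquarks, mesons and baryons, with arbitrary masses, degeneracies and occupancies. All these carriers have $|q_i|\le1$. For each species with $n_s^i>0$ we define its share of the open strangeness and its asymmetry:
\begin{equation}
f_i=\frac{n_s^i(N_i+N_{\bar\imath})}{\sum_{j:\,n_s^j>0}n_s^j(N_j+N_{\bar\jmath})},\qquad
a_i=\tfrac12\ln\frac{N_i}{N_{\bar\imath}} .
\end{equation}
Zero net strangeness means $\sum_if_i\tanh a_i=0$.

Put $k=\frac13\ln\kappa$ and suppose $\ell_d\ge\ell_u\ge\ell_s>k$, which is the case of interest. By Eq.\,(\ref{yield}), $a_i=\sum_fn^i_f\ell_f$ for integer charges, and for fractional charges it differs from this by at most $3|q_i|k$. Thus $a_i\ge\ell_s-k$ for quarks, $a_i\ge2(\ell_s-k)$ for diquarks, and $a_i\ge3\ell_s$ for baryons. The mesons $s\bar u$ and $s\bar d$ have $a_i\ge-(\ell_d-\ell_s)$. If $f_M$ is the total mesonic share, neutrality requires
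$(1-f_M)\tanh(\ell_s-k)\le f_M\tanh(\ell_d-\ell_s)$.
The share of free quarks therefore obeys
\begin{equation}\label{fmax}
\boxed{\;f_{\rm free}\le1-f_M\le f_{\max}=\frac{\tanh(\ell_d-\ell_s)}{\tanh(\ell_d-\ell_s)+\tanh(\ell_s-k)}\;.}
\end{equation}

Apart from the small term $k$, the fugacities imply nothing more about $f_{\rm free}$. To see this, switch off the Coulomb force and write $t_s=\tanh\ell_s$, $t_M=\tanh(\ell_d-\ell_s)$ and $t_\Lambda=\tanh(\ell_u+\ell_d+\ell_s)$. For any $f\in[0,f_{\max}]$, choose the $w_i$ so that $s$, $s\bar d$ and $uds$ have the shares
\begin{equation}
f,\qquad \frac{(1-f)t_\Lambda+ft_s}{t_M+t_\Lambda},\qquad \frac{(1-f)t_M-ft_s}{t_M+t_\Lambda}.
\end{equation}
These are nonnegative, sum to one and balance strangeness. Every share in $[0,f_{\max}]$, including zero, is thus compatible with the same fugacities.

The idea of detecting quark--antiquark bound states through flavor correlations is due to Koch, Majumder and Randrup \cite{KMR}. The link between those correlations and the neutral value of $\lambda_s$ is known \cite{Baz14,Fu26}. Equation (\ref{fmax}) uses mean abundances only, holds at finite baryon density, and includes the Coulomb interaction.

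Three measured ratios suffice to apply it. With $\delta=\ell_d-\ell_u$, Eq.\,(\ref{yield}) gives
\begin{equation}\label{extract}
\ell_s=\tfrac13a_\Omega=\tfrac13(2a_{\Xi^-}-a_\Lambda-\delta),\qquad
\ell_d-\ell_s=a_\Lambda-a_{\Xi^-}+\delta .
\end{equation}
The temperature, the occupancies and $\kappa$ have dropped out. The results are in table~\ref{data}. Three inputs need comment.

\begin{table}[tb]
\caption{\label{data}
Midrapidity ratios at 158 A GeV and the quantities derived from them. The WA97 ratios are those used in Ref.~\cite{LR}. The NA57 ratios come from tables 2 and 3 of Ref.~\cite{NA57}, with the quoted 5\% systematic error added in quadrature. In the last column the centrality is 5\%, 10\% and 11\% for $\Lambda$, $\Xi$ and $\Omega$. Errors are propagated linearly and treated as independent. The bound $f_{\max}$ uses $\Lambda$ and $\Xi$ only.}
\begin{center}\small
\begin{tabular}{|l|ccc|}
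\hline\hline
 & WA97 & NA57, 0--53\% & NA57, central\\
\hline
$\overline\Lambda/\Lambda$ & $0.124\pm0.013$ & $0.149\pm0.010$ & $0.134\pm0.013$\\
$\overline\Xi/\Xi$ & $0.255\pm0.025$ & $0.245\pm0.015$ & $0.221\pm0.017$\\
$\overline\Omega/\Omega$ & $0.38\pm0.10$ & $0.458\pm0.077$ & $0.50\pm0.11$\\
\hline
$\ell_s$ from $\Omega$ & $0.161\pm0.044$ & $0.130\pm0.028$ & $0.116\pm0.038$\\
$\ell_s+\delta/3$ from $\Lambda,\Xi$ & $0.108\pm0.037$ & $0.152\pm0.023$ & $0.168\pm0.031$\\
\hline
$f_{\max}$ ($\delta=0$, $\kappa=1$) & $0.76\pm0.09$ & $0.62\pm0.08$ & $0.60\pm0.10$\\
$f_{\max}$ ($\delta=0.06$, $\kappa=1.02$) & $0.83\pm0.08$ & $0.71\pm0.07$ & $0.68\pm0.09$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{enumerate}
\item We allow $0\le\delta\le0.06$. The upper end is the value for free massless quarks with $Z/B=150/372$ and $\tilde\lambda_q=1.62$. Since $f_{\max}$ increases with $\delta$ and $\kappa$, the last row of the table is the least restrictive case.

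\item We neglect resonance decays in Eq.\,(\ref{extract}). Fit D of Ref.~\cite{LR}, which includes them, gives $0.120$, $0.260$ and $0.57$ for the three ratios. Its fugacities give $0.120$, $0.260$ and $0.56$ without decays.

\item The NA57 ratios are extrapolated to all $p_\bot$, and we use them as ratios of total yields of the central source. The WA97 ratios have $p_\bot>0.7$\,GeV. For hadrons released throughout the static field, the effect of this cut has a definite sign. A hadron created at $r$ has the final energy spectrum $h(E-qT\phi(r))$, where $h(E)=pEe^{-E/T}$ and $T\phi\le41$\,MeV. The function $h$ decreases when $E/p^2+1/E<1/T=7.1$\,GeV$^{-1}$. The left side falls with $E$, and 41\,MeV below the cut it is already $5.7$\,GeV$^{-1}$ for $\Omega$ and $4.6$\,GeV$^{-1}$ for $\Xi$. By isotropy the acceptance depends on $E$ alone. The cut therefore raises $\overline\Omega/\Omega$ and $\overline\Xi/\Xi$, and leaves $\overline\Lambda/\Lambda$ unchanged. Correcting for it would raise $\ell_s$ and lower $f_{\max}$.
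\end{enumerate}

The two determinations of $\ell_s$ are compatible in each column. For the NA57 0--53\% sample at $\delta=0.06$, their weighted mean is $\ell_s=0.131\pm0.018$. This is about six standard deviations above the largest value, $0.020$, that Eq.\,(\ref{profile}) allows a free quark source.

The same value agrees with interacting QCD. On the crossover line at this collision energy, table I of Ref.~\cite{Bol24} lists $\mu_B=245.3$, $\mu_S=61.3$ and $T=151.6$\,MeV. Neglecting the small charge chemical potential, these give $\ln\lambda_s^{(0)}=(\mu_B/3-\mu_S)/T\simeq0.135$. Agreement of this kind is known \cite{Baz14,Bol24}. Equation (\ref{eos}) supplies the missing bound on the electrostatic error of the comparison.

Equation (\ref{yield}) also bears on the unexplained excess of charged over neutral kaons, where data exceed the hadron gas by a factor $1.116\pm0.022$ \cite{Iso26}. At fixed effective fugacities, the Coulomb interaction multiplies this ratio for directly produced kaons by $\kappa$. The sign is right, but by Eq.\,(\ref{kapnum}) the effect is below 2\% in our model. This says nothing about strong transient fields early in the collision.

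\section{Conclusions}

We have bounded the Coulomb effect on strange particle abundances without expanding in the coupling. In mean field, for any stable equation of state, it shifts the measurable strange fugacity only at second order, Eq.\,(\ref{eos}). In the many-body gas it leaves one factor $\kappa$ on singly charged hadrons, Eq.\,(\ref{yield}), which is limited by Eq.\,(\ref{kappa}). The Coulomb field therefore cannot account for $\lambda_s\simeq1.1$, and that value is not evidence for a free quark source.

What the value does imply is given by Eq.\,(\ref{fmax}). In a mixture of quarks and bound states, the NA57 ratios require at least $(29\pm7)\%$ of the open strangeness to be in mesonic states at freeze-out. The fugacities alone set no lower limit on the share of free quarks.

These results have limits. The many-body bound assumes Boltzmann statistics, a common charge radius, and strong interactions represented by bound states. Quantum statistics and general interactions are covered only in mean field. Collective flow and exact charge conservation are not included, and we have made no new global fit. If hadronization changes the fugacities, as it does in coalescence with quark number conservation \cite{Zim00}, Eq.\,(\ref{fmax}) constrains only the matter after that change. Our results are thus fully compatible with a quark-gluon plasma at an earlier stage of the collision.

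\end{document}
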